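# Globally generated bundles on the quintic threefold via the Plücker relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ballico–Huh–Malaspina classification of globally generated vector bundles with $c_1\le 2$ on a smooth quintic threefold. The Plücker relations of such a bundle have degree at most four, so they hold on all of $\mathbb P^4$, and the bundle extends to the complement of a finite set. The proof treats all ranks at once and works in every degree at least five. The same idea determines the second Chern classes of such bundles of rank two on Calabi–Yau complete intersections in $\mathbb P^5$, and removes one value from the earlier list.

## 1. Introduction

We work over an algebraically closed field of characteristic zero. On a smooth complete intersection threefold $X$ with hyperplane class $H$, we regard $c_1(E)$ as an integer and put $d(E)=c_2(E)\cdot H$. A *null correlation bundle* $N$ on $\mathbb P^3$ is the cokernel of a nowhere vanishing map $\mathcal O(-1)\to\Omega_{\mathbb P^3}(1)$.

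**Theorem A.** *Let $X\subset\mathbb P^4$ be a smooth hypersurface of degree $\delta\ge5$. Let $E$ be a globally generated vector bundle on $X$ of rank $r\ge2$, with $c_1(E)\le2$ and no trivial direct summand. Then one of the following holds, where $\pi\colon X\to\mathbb P^3$ is the projection from some point of $\mathbb P^4\setminus X$.*

1. *$E\cong T_{\mathbb P^4}(-1)|_X$ or $E\cong\pi^*(T_{\mathbb P^3}(-1))$.*
2. *$E\cong\mathcal O_X(1)^{2}$ or $E\cong\pi^*(N(1))$.*
3. *$E\cong\pi^*(\Omega_{\mathbb P^3}(2))$.*
4. *There is an exact sequence $0\to\mathcal O_X(-2)\to\mathcal O_X^{r+1}\to E\to0$, and $3\le r\le14$.*
5. *There is an exact sequence $0\to\mathcal O_X(-1)^2\to\mathcal O_X^{r+2}\to E\to0$, and $3\le r\le8$.*
6. *There is an exact sequence $0\to\mathcal O_X(-1)\to\mathcal O_X^{r}\oplus\mathcal O_X(1)\to E\to0$, and $3\le r\le5$.*

**Theorem B.** *Let $X\subset\mathbb P^5$ be a smooth complete intersection of type $(2,4)$ or $(3,3)$. Let $E$ be a globally generated bundle of rank two on $X$ with $c_1(E)\le2$. Then*
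$$d(E)\in\{0,4,8,16\}\ \text{ in type }(2,4),\qquad d(E)\in\{0,9,12,15,16,18\}\ \text{ in type }(3,3).$$
*In type $(3,3)$, each of the values $15$ and $16$ occurs on some $X$. All the other listed values occur on every $X$ of the relevant type.*

### Previous results

Sierra and Ugaglia [SU] classified globally generated bundles with $c_1\le2$ on projective spaces; see [ACM] for larger $c_1$. For $\delta=5$, Theorem A is the main classification theorem of Ballico, Huh and Malaspina [BHM, Theorem 1.1]. Theorem B is a corrected form of their second main result [BHM, Theorem 1.2]. To my knowledge, theirs are the only earlier proofs.

They study the curve in $X$ along which general sections of $E$ become dependent, and analyse the base locus of the quadrics containing it. On the quintic this requires Castelnuovo's genus bounds, calculations on Hirzebruch surfaces, and separate arguments for rank two and higher rank. The analysis in $\mathbb P^5$ occupies three further sections.

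### What is new

The new step is to extend the bundle off $X$ before taking a degeneracy locus. The locus is then, from the outset, a surface of degree at most four, and no curves have to be classified. The proof uses no genus bounds, no Hirzebruch surfaces, and no classification of bundles on projective space. It also extends Theorem A from $\delta=5$ to all $\delta\ge5$. The statement fails for $\delta=4$ (Remark 2).

For Theorem B, one Pfaffian identity replaces the analysis of base loci. The list in [BHM] for type $(2,4)$ also contains the value $11$, which is asserted to occur. We prove that it never does (see also Remark 4). For the values $15$ and $16$ in type $(3,3)$, existence is obtained on suitable $X$, as in [BHM]. We do not claim it on every $X$.

Several ingredients are borrowed. Reading off a resolution of $E$ from its degeneracy locus is standard and is used in [BHM, §3], as is the Ext computation in Step 4 below. Inequality (4) appears for $\mathbb P^3$ in [ACM, §1]. The examples for Theorem B come from [BHM, §4]. No result of these papers is assumed.

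## 2. Standard facts and the extension lemma

**(F1) Complete intersections.** Let $X$ be a smooth complete intersection threefold. Every section of $\mathcal O_X(t)$ is the restriction of a form, and $H^1(\mathcal O_X(t))=H^2(\mathcal O_X(t))=0$ for all $t$. Moreover $\operatorname{Pic}X=\mathbb ZH$ [H, Chapter IV], so the degree of every surface in $X$ is divisible by $\deg X$.

**(F2) Bertini's theorem for bundles** (a consequence of [K]). Let $F$ be a globally generated bundle of rank $r$ on a smooth variety $U$. A general map $\mathcal O_U^m\to F$ fails to have maximal rank in codimension $|m-r|+1$, or nowhere. If $\dim U\le4$, then $r-1$ general sections give an exact sequence
$$0\to\mathcal O_U^{r-1}\to F\to\mathcal I_S\otimes\det F\to0,$$
where $S$ is empty or smooth of pure codimension two, and represents $c_2(F)$. If $r=2$, adjunction gives $\omega_S\cong(\omega_U\otimes\det F)|_S$.

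**(F3) Linkage to a plane** [PS, §2]. Suppose that a reduced complete intersection of two quadrics in $\mathbb P^4$ is the union of a plane and a surface $\Sigma$ of degree three. Then there is an exact sequence
$$0\to\mathcal O(-3)^2\to\mathcal O(-2)^3\to\mathcal I_\Sigma\to0.$$
Explicitly, if the plane is $x=y=0$ and the quadrics are $ax+by$ and $a'x+b'y$, then $\Sigma$ is defined by the maximal minors of $\left(\begin{smallmatrix}a&a'&y\\ b&b'&-x\end{smallmatrix}\right)$.

A globally generated bundle $E$ of rank $r$ on $X$ has $c_1(E)\ge0$. If $c_1(E)=0$, then $r$ sections that are independent at one point are independent everywhere, so $E$ is trivial. In both theorems we may therefore assume
$$c:=c_1(E)\in\{1,2\}.$$

**Lemma 1.** *Let $Y$ be $\mathbb P^4$ or a reduced hypersurface in $\mathbb P^5$, and let $X\subset Y$ be a smooth hypersurface section. Let $E$ be a bundle of rank $r$ on $X$, generated by sections $s_1,\dots,s_n$, with $\det E=\mathcal O_X(c)$. Choose forms $p_I$ of degree $c$ that restrict to the sections $s_{i_1}\wedge\dots\wedge s_{i_r}$, for $I=\{i_1<\dots<i_r\}$.*

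*Suppose that the $p_I$ satisfy the Plücker relations on $Y$. Then $E$ extends to a globally generated bundle $F$ on an open set $U\supset X$ of $Y$, with $Y\setminus U$ finite and $\det F=\mathcal O_U(c)$.*

*Proof.* The common zero set of the $p_I$ in $Y$ misses the ample divisor $X$, so it is finite. On its complement $U$, the $p_I$ define a morphism to the Grassmannian of $r$-dimensional quotients of an $n$-dimensional space, in its Plücker embedding. On $X$ this is the morphism defined by $\mathcal O_X^n\to E$. Let $F$ be the pullback of the universal quotient bundle. ∎

## 3. Proof of Theorem A

### Step 1. Extend the bundle

Choose $s_i$ and $p_I$ as in Lemma 1, with $Y=\mathbb P^4$. The Plücker relations are quadratic. Substituting the $p_I$ into them gives forms of degree $2c\le4<\delta$ that vanish on $X$. These forms are therefore zero, and Lemma 1 applies.

By (F2), we obtain on $U$ an exact sequence
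$$0\to\mathcal O_U^{r-1}\to F\to\mathcal I_S(c)\to0.\tag{1}$$
If $S$ were empty, (1) would split on $X$ by (F1), and $E$ would have a trivial summand. So $S$ is a smooth surface. Let $\Sigma$ be its reduced closure in $\mathbb P^4$.

Since $\mathbb P^4\setminus U$ is finite, every section of $\mathcal O_U(c)$ is a form. As $F$ is globally generated, (1) shows that $\mathcal I_\Sigma$ is generated on $U$ by forms of degree $c$.

### Step 2. Identify the surface

If $c=1$, then $\Sigma$ is a plane.

If $c=2$, the quadrics containing $\Sigma$ have no common factor. Two general ones therefore meet in a surface $Z\supset\Sigma$ of degree four. Being a complete intersection, $Z$ has no embedded components. There are three possibilities.

- **$\deg\Sigma=4$.** Then $\Sigma=Z$.
- **$\deg\Sigma=3$.** Fix a point on each component of $S$. As $S$ is smooth of codimension two and cut out by quadrics, two general quadrics through $\Sigma$ generate its ideal at these points. Hence $Z$ has multiplicity one along each component of $\Sigma$. It is thus the reduced union of $\Sigma$ and a plane, and (F3) applies.
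- **$\deg\Sigma\le2$.** Then $\Sigma$ is a plane, a possibly reducible quadric in a hyperplane, or two planes meeting in a single point.

By (F1), $X$ contains no component of $\Sigma$. The equation of $X$ is therefore a nonzerodivisor on $\mathcal O_\Sigma$, as it is on $\mathcal I_\Sigma$. Consequently $\mathcal I_\Sigma|_X$ is the ideal sheaf $\mathcal I_C\subset\mathcal O_X$ of the curve $C=\Sigma\cap X$, and short exact sequences ending in $\mathcal I_\Sigma(c)$ stay exact on $X$. In particular, (1) gives
$$0\to\mathcal O_X^{r-1}\to E\to\mathcal I_C(c)\to0.\tag{2}$$

### Step 3. Read off the resolution

Suppose that $\Sigma$ is not two planes meeting in a point. Restrict its Koszul resolution, or the resolution in (F3), to $X$. We get
$$0\to A\to B\to\mathcal I_C(c)\to0,$$
with $A$ and $B$ as in the table below. By (F1), $\operatorname{Ext}^1(B,\mathcal O_X)=0$. So $B\to\mathcal I_C(c)$ lifts to $E$, and (2) yields
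$$0\to A\to\mathcal O_X^{r-1}\oplus B\to E\to0.\tag{3}$$

Let $m$ be the number of summands $\mathcal O_X$ in the middle term. The $m$ corresponding maps $A\to\mathcal O_X$ are linearly independent. Otherwise a constant change of basis would make one of them zero, and $\mathcal O_X$ would split off $E$. Thus $m\le h^0(A^\vee)$. The table records this inequality, and the class $c_3(E)$ computed from (3).

| $c$ | $\deg\Sigma$ | $A$ | $B$ | $m\le h^0(A^\vee)$ | $c_3(E)$ |
|---|---|---|---|---|---|
| 1 | 1 | $\mathcal O_X(-1)$ | $\mathcal O_X^2$ | $r+1\le5$ | $H^3$ |
| 2 | 1 | $\mathcal O_X$ | $\mathcal O_X(1)^2$ | $r-1\le1$ | $0$ |
| 2 | 2 | $\mathcal O_X(-1)$ | $\mathcal O_X\oplus\mathcal O_X(1)$ | $r\le5$ | $2H^3$ |
| 2 | 3 | $\mathcal O_X(-1)^2$ | $\mathcal O_X^3$ | $r+2\le10$ | $4H^3$ |
| 2 | 4 | $\mathcal O_X(-2)$ | $\mathcal O_X^2$ | $r+1\le15$ | $8H^3$ |

In the second row $r=2$ and the map $A\to\mathcal O_X$ is a nonzero constant, so $E\cong\mathcal O_X(1)^2$.

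In the other rows $c_3(E)\ne0$, so $r\ge3$. The last three rows are then cases 6, 5 and 4 of the theorem. In the first row, (3) is given by four or five independent linear forms. They have no common zero on $X$, because $E$ is locally free. So (3) is the pullback of the Euler sequence of $\mathbb P^3$ or $\mathbb P^4$, which is case 1.

### Step 4. Two planes meeting in a point

Now $c=2$ and $\Sigma$ consists of two planes meeting in a point $P$. Since $S$ is smooth, $P\notin U$, and so $P\notin X$. The projection $\pi\colon X\to\mathbb P^3$ from $P$ is finite and flat. It satisfies $C=\pi^{-1}(L)$ for a pair of skew lines
$$L=\{x_0=x_1=0\}\cup\{x_2=x_3=0\}.$$

The bundle $\Omega_{\mathbb P^3}(2)$ is generated by the sections $\theta_{ij}=x_i\,dx_j-x_j\,dx_i$. Contraction with the vector field $x_0\partial_0+x_1\partial_1$ kills $\theta_{01}$ and $\theta_{23}$, and sends $\theta_{ij}$ to $-x_ix_j$ for $i\le1<j$. It therefore maps $\Omega_{\mathbb P^3}(2)$ onto $\mathcal I_L(2)$. The sections $\theta_{01},\theta_{23}$ form a basis of the kernel off $L$, hence everywhere, because the kernel is reflexive. Pulling back gives an exact sequence
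$$0\to\mathcal O_X^2\to G\to\mathcal I_C(2)\to0,\qquad G=\pi^*(\Omega_{\mathbb P^3}(2)).\tag{$*$}$$

The curve $C$ is a disjoint union of two plane curves of degree $\delta$, and $\omega_X=\mathcal O_X(\delta-5)$. By Serre duality and (F1),
$$\dim\operatorname{Ext}^1(\mathcal I_C(2),\mathcal O_X)=h^2(\mathcal I_C(\delta-3))=h^1(\mathcal O_C(\delta-3))=2.$$
The Euler sequence $0\to\mathcal O_X(-2)\to\mathcal O_X(-1)^4\to G^\vee\to0$ gives $H^0(G^\vee)=0$. Hence the two extension classes of $(*)$ are independent, and form a basis of this Ext group.

The $r-1$ extension classes of (2) are also independent, because $E$ has no trivial summand. So (2) is the pushout of $(*)$ along a surjection $\mathcal O_X^2\to\mathcal O_X^{r-1}$, and $r\le3$.

If $r=3$, then $E\cong G$, which is case 3. If $r=2$, then $E$ is the quotient of $G$ by the pullback of a section $\theta=a\theta_{01}+b\theta_{23}$. Since $E$ is locally free and $\pi$ is surjective, $\theta$ vanishes nowhere. Thus $E\cong\pi^*(N(1))$, which is in case 2. This proves Theorem A. ∎

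**Remark 2.** The theorem fails for $\delta=4$. Let $C\subset\mathbb P^4$ be a smooth complete intersection of three quadrics. A general quartic $X$ containing $C$ is smooth, and $\omega_C=\omega_X(2)|_C$. Serre's construction, recalled in §4.2, gives a globally generated bundle of rank two with $c_1=2$, $c_2\neq0$ and $h^0=4$. The bundles of rank two in Theorem A have $h^0\ge5$.

## 4. Proof of Theorem B

Write $X=\{f=g=0\}$ with $\deg f\le\deg g$, so that $\deg f+\deg g=6$. Put $d=d(E)$.

### 4.1. The possible values

By (F2), five general sections $s_1,\dots,s_5$ generate $E$, and each vanishes on a smooth curve or nowhere. Let $K$ be the kernel of $\mathcal O_X^5\to E$. Then $K^\vee$ is globally generated of rank three, so
$$0\le c_3(K^\vee)=c_1(E)^3-2c_1(E)c_2(E),$$
where the right side is an intersection number on $X$. This gives
$$d\le\tfrac12c^2\deg X.\tag{4}$$
If four sections generate $E$, the same computation with a kernel of rank two gives equality.

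**Lemma 3.** *Either $d\in\{16,\,2\deg X\}$, or the hypothesis of Lemma 1 holds on a hypersurface $Y\supset X$ of degree $\deg f$.*

*Proof.* Lift $(s_i\wedge s_j)$ to a skew-symmetric $5\times5$ matrix $M=(m_{ij})$ of forms of degree $c$. Let $q$ be the column of its five signed principal $4\times4$ Pfaffians. The Plücker relations say that $q$ vanishes, so the entries of $q$ lie in the ideal $(f,g)$. We also have the standard identity $Mq=0$.

If $c=1$, the entries of $q$ have degree $2<\deg g$, so they vanish on $Y=\{f=0\}$. We may therefore assume that $c=2$ and $q\ne0$.

Write $q=fu+gv$, where $u$ and $v$ are columns of forms of degrees $4-\deg f$ and $4-\deg g$. Then $fMu+gMv=0$. As $f$ and $g$ are coprime,
$$Mu=ga,\qquad Mv=-fa$$
for some column $a$. This column is constant, because $Mu$ has degree $6-\deg f=\deg g$.

*Suppose that $a\ne0$*, say $a_1\ne0$. The first rows of these equations show that $f,g\in(m_{12},m_{13},m_{14},m_{15})$. So the subscheme of $\mathbb P^5$ defined by these four quadrics lies in $X$. On $X$ they define the zero scheme of $s_1$, because the $s_j$ generate $E$. That zero scheme is thus a complete intersection curve of four quadrics, and $d=16$.

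*Suppose that $a=0$.* Since $q\ne0$, the matrix $M$ has generic rank four. By unique factorization, its kernel over the polynomial ring is generated by one homogeneous column $w$ with coprime entries.

If $w$ is constant, then $s_i\wedge\sum_jw_js_j=0$ for all $i$, so $\sum_j w_js_j=0$. Four sections then generate $E$, and $d=2\deg X$.

Otherwise write $u=\alpha w$ and $v=\beta w$, so that $q=(\alpha f+\beta g)w$. The factor $\alpha f+\beta g$ is a nonzero element of $(f,g)$ of degree at most three. In type $(2,4)$ it is a multiple of $f$, and in type $(3,3)$ it is a cubic containing $X$. In both cases $q$ vanishes on a hypersurface $Y$ as required. ∎

The values $16$ and $2\deg X$ belong to the lists in Theorem B, so assume the second alternative. After changing generators of the ideal, $Y=\{f=0\}$. This hypersurface is smooth along the ample divisor $X$, so its singular locus is finite. Let $F$ and $U$ be given by Lemma 1.

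A general hyperplane section $T$ of $Y$ is a smooth threefold contained in $U$. By (F2), a general section of $F|_T$ vanishes on a smooth, possibly empty, curve $D$, and
$$d=c_2(F|_T)\cdot[X\cap T]=\deg g\cdot\deg D,\qquad\omega_D\cong\mathcal O_D(\deg f-5+c).$$
If $\omega_D\cong\mathcal O_D(-1)$, then $\deg D$ is even. If $\omega_D\cong\mathcal O_D$, every component of $D$ is elliptic and has degree at least three. Together with (4), this gives the following.

| Type | $c$ | Condition from $D$ | Bound (4) | Possible $d$ |
|---|---|---|---|---|
| $(2,4)$ | 1 | $4$ divides $d$ | $d\le4$ | $0,4$ |
| $(2,4)$ | 2 | $8$ divides $d$ | $d\le16$ | $0,8,16$ |
| $(3,3)$ | 1 | $6$ divides $d$ | $d\le4$ | $0$ |
| $(3,3)$ | 2 | $3$ divides $d$, and $d\ne3,6$ | $d\le18$ | $0,9,12,15,18$ |

This proves the restrictions on $d$.

### 4.2. Existence

We use Serre's construction [A]. Let $X$ be as in (F1), and let $C\subset X$ be a local complete intersection curve with $\omega_C\cong\omega_X(t)|_C$. Then there is a bundle $E$ of rank two with
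$$0\to\mathcal O_X\to E\to\mathcal I_C(t)\to0,\qquad c_1(E)=t,\quad d(E)=\deg C.$$
By (F1), if $j\ge0$ and $\mathcal I_C(t+j)$ is globally generated, then so is $E(j)$. In our two types $\omega_X$ is trivial, and $X$ contains no plane by (F1).

**The values $0$, $\deg X$ and $2\deg X$.** Take $\mathcal O_X^2$, $\mathcal O_X(1)^2$, and the pullback of $N(1)$ under a finite linear projection $X\to\mathbb P^3$.

**The value $4$ in type $(2,4)$.** The quadric $\{f=0\}$ contains a plane $\Pi$. Then $C=\Pi\cap X$ is a plane quartic, and $\mathcal I_C(1)$ is globally generated. Apply the construction with $t=1$.

**The value $12$ in type $(3,3)$.** The pairs consisting of a plane in $\mathbb P^5$ and a cubic containing it form an irreducible projective variety of dimension $9+45=54$. Among the planes in the cubic $x_3x_0^2+x_4x_1^2+x_5x_2^2=0$, the plane $x_3=x_4=x_5=0$ is isolated, because $x_0^2,x_1^2,x_2^2$ have no linear syzygy. So the cubics containing a plane form a hypersurface in $\mathbb P^{55}$.

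This hypersurface meets the pencil spanned by $f$ and $g$. Hence some plane $\Pi$ meets $X$ in a plane cubic $C$, and $\mathcal I_C(1)$ is globally generated. Apply the construction with $t=0$. The bundle $E(1)$ is globally generated, with $c_1=2$ and $d=3+9=12$.

**The values $15$ and $16$ in type $(3,3)$.** Let $J$ be one of the following ideals:

- the ideal of four general quadrics;
- the ideal generated by a general cubic and the five quadrics that define a smooth quintic del Pezzo surface $W\subset\mathbb P^5$.

Then $J$ defines a smooth curve $C$ of degree $16$ or $15$ respectively, and $\omega_C\cong\mathcal O_C(2)$ by adjunction.

Two general cubics in $J$ define a smooth threefold $X$. Off $C$ this is Bertini's theorem. Along $C$, the cubics in $J$ generate the bundle $N^\vee_{C/\mathbb P^5}(3)$ of rank four, so two general ones have independent differentials at every point of $C$.

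The curve $C$ is cut out on $X$ by quadrics. This is clear in the first case, and in the second it holds because $C=W\cap X$ as schemes. Apply the construction with $t=2$. This proves Theorem B. ∎

**Remark 4.** In [BHM, Proposition 4.5], the value $11$ comes from extensions $0\to\mathcal O_X(1)\to E\to\mathcal I_Z(1)\to0$, where $Z$ is a plane cubic on a threefold of type $(2,4)$. The plane of $Z$ lies in the quadric, so it meets $X$ in a quartic curve that strictly contains $Z$. Hence $\mathcal I_Z(1)$ is not globally generated, and neither is $E$.
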